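\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{note}{Note}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}

\DeclareMathOperator{\La}{La}

\title{Highly intersecting diamond-free and $P$-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $t$-intersecting families of subsets of an $n$-element set which avoid a fixed poset $P$. For the diamond poset we prove that if $n$ is large, $n+t$ is even and $t\ge n/12$, then the unique largest family is a union of two consecutive levels. The range is nearly best possible: for $t\le n/13$, Tompkins's counterexample to the diamond conjecture beats two levels by a constant factor. When $n+t$ is odd and $t\ge 0.99n$ we also find the exact maximum, which is attained by a family on three levels. For an arbitrary poset, with $t$ linear in $n$ and $n+t$ even, we show that asymptotically nothing is lost by allowing only sets of size at least $(n+t)/2$. Finally, we characterize the posets for which consecutive levels are exactly optimal when $t/n$ is close to $1$.
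\end{abstract}

\section{Introduction}

Write $[n]=\{1,2,\dots,n\}$, let $2^{[n]}$ be its power set, and call the family $\binom{[n]}{j}$ of $j$-element subsets the $j^{th}$ \emph{level}. A family $\F\subseteq 2^{[n]}$ \emph{contains} a poset $P$ if some injection $\phi\colon P\to\F$ satisfies $\phi(x)\subset\phi(y)$ whenever $x<y$. Otherwise $\F$ is \emph{$P$-free}. The maximum size of a $P$-free family is denoted by $\La(n,P)$. For chains it was found by Sperner \cite{sperner} and Erd\H{o}s \cite{erdos}, and the question for other posets goes back to Katona and Tarj\'an \cite{KT}. We write $e(P)$ for the largest $h$ such that any $h$ consecutive levels of any Boolean lattice are $P$-free.

The best known open case is the \emph{diamond} $Q_2$, the poset on $\{w,x,y,z\}$ with $w<x,y<z$. Here $e(Q_2)=2$, and the diamond conjecture asserted that two middle levels are asymptotically optimal. Building on a linear algebraic idea of Ellis, Ivan and Leader \cite{EIL}, Tompkins recently disproved it.

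\begin{theorem}[Tompkins \cite{tompkins}; Gr\'osz, Methuku, Tompkins \cite{GMTdiamond}]
\begin{displaymath}
(2.1479\ldots+o(1))\binom{n}{\floor{\frac n2}}\le \La(n,Q_2)\le (2.2071\ldots+o(1))\binom{n}{\floor{\frac n2}}.
\end{displaymath}
\end{theorem}

We say that $\F$ is \emph{$t$-intersecting} if $\abs{F\cap F'}\ge t$ for all, not necessarily distinct, $F,F'\in\F$. Our subject is the function
\begin{displaymath}
\La_t(n,P)=\max\{\abs{\F}:\F\subseteq 2^{[n]}\mbox{ is $t$-intersecting and $P$-free}\}.
\end{displaymath}
When $n+t$ is even, any two sets of size at least $\frac{n+t}{2}$ share $t$ elements. Thus the natural candidate for an extremal family is
\begin{displaymath}
\h_{n,t,h}=\binom{[n]}{\frac{n+t}{2}}\cup\binom{[n]}{\frac{n+t}{2}+1}\cup\dots\cup\binom{[n]}{\frac{n+t}{2}+h-1}
\end{displaymath}
with $h=e(P)$. For chains it is indeed optimal. The case $h=1$ of the next theorem is due to Milner. The general case was conjectured by Frankl \cite{frankl2021}, proved for fixed $t,h$ and large $n$ by Balogh, Linz and Patk\'os \cite{BLP}, and settled by Li and Wu.

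\begin{theorem}[Milner \cite{milner}; Li, Wu \cite{LW}]
Let $n+t$ be even. A $t$-intersecting family in $2^{[n]}$ with no chain of $h+1$ sets has at most $\abs{\h_{n,t,h}}$ members.
\end{theorem}

Posets other than chains were considered, for $t=1$, by Gerbner, Methuku and Tompkins \cite{GMT}. They solved the problem for the butterfly and, when $n$ is odd, for an infinite class of further posets. For all of these posets the middle levels are optimal already without the intersection condition.

Our main result treats the diamond, for which this is not so. It shows that two levels become exactly optimal once $t$ is a small fraction of $n$, and it locates this fraction between $\frac1{13}$ and $\frac1{12}$.

\begin{theorem}
\label{main}
Let $n$ be sufficiently large, let $1\le t\le n$ with $n+t$ even, and set $k=\frac{n+t}{2}$.
\begin{itemize}
\item If $t\ge\frac{n}{12}$, then
\begin{displaymath}
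\La_t(n,Q_2)=\binom nk+\binom n{k+1},
\end{displaymath}
and $\h_{n,t,2}$ is the only extremal family.
\item If $t\le\frac n{13}$, then $\La_t(n,Q_2)\ge\binom nk+\binom n{k+1}+\frac1{400}\binom nk$.
\end{itemize}
\end{theorem}

The second part follows directly from the construction in \cite{tompkins}. By taking complements, the first part also shows that for large $n$ and $m\le\frac{11}{24}n$, the two top levels form the unique largest diamond-free family of sets of size at most $m$.

For the other parity a different family appears.

\begin{theorem}
\label{odd}
Let $n$ be sufficiently large, let $0.99n\le t\le n$ with $n+t$ odd, and set $k=\frac{n+t-1}{2}$. Then,
\begin{displaymath}
\La_t(n,Q_2)=2\binom{n-1}{k}+\binom{n-1}{k+1}+\binom{n-1}{k+2}.
\end{displaymath}
\end{theorem}

Compressions, the usual tool for $t$-intersecting families, do not preserve $P$-freeness. In their place we use the following reduction, which holds for every poset. Let $\La_{\ge k}(n,P)$ be the maximum size of a $P$-free family in $2^{[n]}$ all of whose members have at least $k$ elements.

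\begin{theorem}
\label{reduction}
Fix a finite poset $P$ and $0<\gamma<1$. Suppose that $n\to\infty$, $t/n\to\gamma$ and $n+t$ is even, and set $k=\frac{n+t}{2}$. Then the ratios
\begin{displaymath}
\La_t(n,P)\Big/\binom nk\qquad\mbox{and}\qquad \La_{\ge k}(n,P)\Big/\binom nk
\end{displaymath}
converge to the same limit, which depends only on $P$ and $\gamma$.
\end{theorem}

Finally, we determine the posets which admit an exact result of the same shape as Theorem~\ref{main}. Call $P$ \emph{critical} if, in some Boolean lattice, it is contained in the union of $e(P)$ consecutive levels and a single set from the level just above them.

\begin{theorem}
\label{critical}
Let $P$ be a finite poset which is not an antichain. There is a constant $C$ such that the following holds whenever $n$ is sufficiently large, $n+t$ is even and $\frac{\abs P}{\abs P+1}n\le t\le n-C$.
\begin{itemize}
\item If $P$ is critical, then $\h_{n,t,e(P)}$ is the unique largest $t$-intersecting $P$-free family.
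\item If $P$ is not critical, then $\La_t(n,P)>\abs{\h_{n,t,e(P)}}$.
\end{itemize}
\end{theorem}

\begin{note}
We do not determine the asymptotics of $\La(n,Q_2)$, nor the exact point of transition in Theorem \ref{main}. Tompkins's construction beats two levels when $t/n$ tends to a limit below $0.07870\ldots$, and we expect this to be the true threshold. For $n+t$ odd, the range $t<0.99n$ is left open.
\end{note}

Section \ref{shadows} collects the facts about shadows that we need. In Section \ref{weighted} we prove a weighted LYM-type inequality for diamond-free families. Section \ref{general} contains the proofs of Theorems \ref{reduction} and \ref{critical}, and Section \ref{diamond} those of Theorems \ref{main} and \ref{odd}.

\section{Shadows}
\label{shadows}

For $\F\subseteq2^{[n]}$, let $d_j(\F)$ be the proportion of the $j^{th}$ level which belongs to $\F$, with $d_j(\F)=0$ for $j>n$. We write $d_j$ when the family is clear. Let $\F_{<j}$ and $\F_{\ge j}$ consist of the members of size less than $j$ and at least $j$, respectively. The \emph{shadow} $\partial_\ell\A$ is the family of $\ell$-sets contained in a member of $\A$.

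We use Katona's intersecting shadow theorem and a form of the Kruskal--Katona theorem.

\begin{theorem}[Katona \cite{katona}]
\label{katona}
If $\A\subseteq\binom{[n]}{s}$ is $\tau$-intersecting, where $1\le\tau\le s$, and $s-\tau\le\ell\le s$, then
\begin{displaymath}
\abs{\partial_\ell\A}\ge\abs{\A}\binom{2s-\tau}{\ell}\Big/\binom{2s-\tau}{s}.
\end{displaymath}
\end{theorem}

\begin{theorem}[Bollob\'as, Thomason \cite{BT}]
\label{BT}
If $\A\subseteq\binom{[n]}{s}$ and $1\le\ell\le s$, then $d_s(\A)\le d_\ell(\partial_\ell\A)^{s/\ell}$.
\end{theorem}

Whenever $n+t$ is even and $2\le t\le n-2$, we use the notation
\begin{equation}
\label{notation}
k=\frac{n+t}{2},\qquad m=n-k,\qquad \sigma=\frac{m}{k-1},\qquad N_j=\binom{n}{k+j},\qquad N=N_0.
\end{equation}
Then $0<\sigma<1$, and $N_{j+1}\le\sigma N_j$ for all $j\ge0$. The next lemma says that sets below level $k$ force many sets on level $k$ to be missing.

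\begin{lemma}
\label{low}
Let $\F\subseteq 2^{[n]}$ be nonempty and set $\delta=1-d_k(\F)$. Let $i\ge1$, and suppose that every member of $\A\subseteq\binom{[n]}{k-i}$ meets every member of $\F$ in at least $t$ elements. Then:
\begin{itemize}
\item[(a)] $\abs\A\le\delta^{1/\sigma}N_{-i}$;
\item[(b)] if $\A$ is $(t-1)$-intersecting, then $\abs\A\le\sigma^{i-1}\delta N$;
\item[(c)] if $\A$ is $t$-intersecting, then $\abs\A\le\sigma^{i}\delta N$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\A$ is nonempty, so $k-i\ge t$, that is, $i\le m$. Put $s=k-i$ and $\ell=m-i+1$, and note that $s/\ell\ge1/\sigma$. At least a proportion $d_\ell(\partial_\ell\A)$ of all $m$-sets contain a member of $\partial_\ell\A$. The complement of such an $m$-set meets some member of $\A$ in at most $s-\ell=t-1$ elements, so it is not in $\F$. Hence $d_\ell(\partial_\ell\A)\le\delta$, and (a) follows from Theorem \ref{BT}.

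Moreover, $\abs{\partial_\ell\A}\le\delta N_{i-1}\le\sigma^{i-1}\delta N$. The ratio of binomial coefficients in Theorem \ref{katona} equals $1$ for $\tau=t-1$ and $s/\ell$ for $\tau=t$. This gives (b) and (c).
\end{proof}

\section{A weighted LYM-type inequality for diamond-free families}
\label{weighted}

No intersection condition is needed in this section.

\begin{lemma}
\label{key}
Let $\theta=0.847$ and $n=k+m$ with $k,m>10^5$. If $\F\subseteq2^{[n]}$ is diamond-free, then
\begin{displaymath}
\sum_{j\ge0}\theta^jd_{k+j}(\F)\le1+\theta.
\end{displaymath}
\end{lemma}

We average over chains and, as in the partition method of Griggs, Li and Lu \cite{GLL}, group them by their largest member of $\F$. A chain meeting $\F$ on all three of the levels $k,k+1,k+2$ has too much weight. We pay for the excess with neighboring chains which miss $\F$ on level $k$ or $k+1$. Related local counts on three levels appear in \cite{AMM,MS}. The sum of squares in Claim \ref{high} is in the style of the flag algebra argument of Kramer, Martin and Young \cite{KMY}.

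\begin{proof}
Let $C_0\subset C_1\subset\dots\subset C_m$ be a uniformly random chain with $\abs{C_j}=k+j$. Given any $C_j$, the parts of the chain below and above it are uniform and independent. Let $I_j$ be the indicator of $C_j\in\F$, and let $L$ be the largest $j$ with $I_j=1$, or $-1$ if there is none. Set
\begin{displaymath}
u=0.046,\qquad v=0.0835,\qquad\mbox{so that}\qquad u+v<\theta-\theta^2=0.129591.
\end{displaymath}
Define
\begin{displaymath}
X=\sum_{j}\theta^jI_j,\qquad Y=X-1-\theta+uI_0(1-I_1)+v(1-I_1)\mathbf 1_{\{L=2\}}.
\end{displaymath}
Our aim is to show $\E X\le1+\theta$. We will repeatedly use that at most one member of $\F$ lies strictly between any two members.

\begin{claim}
\label{high}
For $j\ge3$, the expectation of $Y$ given $L=j$ and $C_j=D$ is negative.
\end{claim}

\begin{proof}
Suppose first that $j\ge4$. Condition further on the least $i$ with $I_i=1$ and on $C_i$. If there is a member of $\F$ strictly between $C_i$ and $D$, then $j-i\ge 2$ and the chain passes through it with probability at most $\frac1{j-i}$. Thus the conditional expectation of $Y+1+\theta$ is at most
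\begin{displaymath}
1+\frac\theta4+\theta^4+u<1.78\quad\mbox{if }i=0,\qquad\quad \theta+\frac{\theta^2}2+\theta^4<1.73\quad\mbox{if }i\ge1.
\end{displaymath}
Both values are smaller than $1+\theta$.

Now let $j=3$. Call $z\in D$ \emph{marked} if $D\setminus\{z\}\in\F$, and call a pair $\{z,z'\}\subset D$ an \emph{edge} if $D\setminus\{z,z'\}\in\F$. No edge has two marked ends. Suppose that the uniformly random triple $T=D\setminus C_0$ contains $a$ marked elements and $b$ edges. If $a+b\ge2$, then $C_0\notin\F$. So, given $T$, the expectation of $Y+1+\theta$ is at most $\theta^3+f(T)$, where
\begin{displaymath}
f(T)=\frac{\theta^2a+\theta b}{3}+\mathbf 1_{\{a+b\le1\}}\left(1+u\Big(1-\frac b3\Big)\right).
\end{displaymath}
For distinct $z,z'\in D$ define
\begin{displaymath}
\varphi(z,z')=
\begin{cases}
0,&\mbox{if $z$ is marked}\\
1,&\mbox{if $z$ is unmarked and $z'$ is marked}\\
2,&\mbox{if both are unmarked and they form an edge}\\
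-1,&\mbox{otherwise.}
\end{cases}
\end{displaymath}
Let $\Phi(T)$ be the average of $\varphi(z,z')\varphi(z,z'')$ over all orderings $(z,z',z'')$ of $T$. For fixed $z$, the sum of these products over ordered pairs of distinct $z',z''\in D\setminus\{z\}$ is
\begin{displaymath}
\Big(\sum_{z'}\varphi(z,z')\Big)^2-\sum_{z'}\varphi(z,z')^2\ge-4(k+2).
\end{displaymath}
Therefore $\E\Phi(T)\ge-\frac4{k+1}$. The table below gives upper bounds for $f$ and $\Phi$ in all possible cases.
\begin{displaymath}
\begin{array}{c|cccccccc}
(a,b)&(0,0)&(0,1)&(0,2)&(0,3)&(1,0)&(1,\ge1)&(2,\le2)&(3,0)\\ \hline
f&1.046&1.313&0.565&0.847&1.2852&1.087&1.043&0.718\\
\Phi&1&-1&0&4&-2/3&4/3&1/3&0
\end{array}
\end{displaymath}
In every column $f+\Phi/12\le1.23$. Hence $\E f(T)\le1.23+\frac1{3(k+1)}<1.239<1+\theta-\theta^3$.
\end{proof}

If $L\le2$ and $I_1=0$, then $Y\le\theta^2-\theta+u+v<0$. It remains to deal with the chains with $I_1=1$ and $L\in\{1,2\}$. For $B\in\F$ of size $k+1$, define $r=r(B)$, $g=g(B)$ and $s=s(B)$ by
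\begin{displaymath}
r=\Pr(L=1\mid C_1=B),\qquad g=\Pr(L=2\mid C_1=B),\qquad s=\Pr(I_0=0\mid C_1=B).
\end{displaymath}
On a chain through $B$ we have $Y=I_0-1$ if $L=1$, and $Y=I_0-1+\theta^2$ if $L=2$. Given $C_1=B$, the variables $I_0$ and $L$ are independent. So $\E Y\le\E[I_1(g(\theta^2-s)-rs)]$, where $r,g,s$ are evaluated at $C_1$. In other words,
\begin{equation}
\label{excess}
\E X-1-\theta\le\E\big[I_1\big(g(\theta^2-s)-rs\big)\big]-u\Pr(I_0=1,I_1=0)-v\Pr(I_1=0,L=2).
\end{equation}

\begin{claim}
\label{volume}
With $\varepsilon=10^{-5}$ we have
\begin{displaymath}
\Pr(I_0=1,I_1=0)\ge\E\left[I_1\frac{(1-s)(1-r)}{r+\varepsilon}\right],\qquad
\Pr(I_1=0,L=2)\ge\E\left[I_1\frac{g(1-s)}{s+\varepsilon}\right].
\end{displaymath}
\end{claim}

\begin{proof}
Let $A\in\F$ be a $k$-set contained in exactly $p\ge1$ members of size $k+1$, and let $B$ be one of them. If $B'$ is another, then no member of $\F$ contains $B\cup B'$. Thus $r(B)\ge\frac{p-1}{m-1}$, and so $\frac{m-p}{p}\ge\frac{1-r(B)}{r(B)+\varepsilon}$. Summing over the $p$ choices of $B$,
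\begin{displaymath}
\Pr(C_0=A,I_1=0)=\sum_B\frac{m-p}{p}\Pr(C_0=A,C_1=B)\ge\sum_B\frac{1-r(B)}{r(B)+\varepsilon}\Pr(C_0=A,C_1=B).
\end{displaymath}
Summing over $A$ gives the first inequality.

Similarly, let $C\in\F$ be a $(k+2)$-set containing exactly $q\ge1$ members of size $k+1$. The intersection of two of them is not in $\F$. So each such member $B$ has $s(B)\ge\frac{q-1}{k+1}$, whence $\frac{k+2-q}{q}\ge\frac{1-s(B)}{s(B)+\varepsilon}$. Given $C_2=C$ and $L=2$, the set $C_1$ is uniform among the $(k+1)$-subsets of $C$. Therefore
\begin{displaymath}
\Pr(C_2=C,L=2,I_1=0)\ge\sum_B\frac{1-s(B)}{s(B)+\varepsilon}\Pr(C_2=C,L=2,C_1=B),
\end{displaymath}
and summing over $C$ gives the second inequality.
\end{proof}

By \eqref{excess} and Claim \ref{volume}, it is enough to show that for $r,s\in[0,1]$ and $0\le g\le1-r$,
\begin{equation}
\label{pointwise}
g(\theta^2-s)-rs\le(1-s)\left(\frac{u(1-r)}{r+\varepsilon}+\frac{vg}{s+\varepsilon}\right).
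\end{equation}
Both sides are affine in $g$ and the case $g=0$ is trivial, so we may take $g=1-r$. If $r=1$ or $s=1$, the left-hand side is not positive. Otherwise put $x=\frac r{1-r}$ and $y=\frac s{1-s}$. After division by $(1-r)(1-s)$, inequality \eqref{pointwise} becomes
\begin{equation}
\label{xy}
\theta^2\le xy+(1-\theta^2)y+\frac u{r+\varepsilon}+\frac v{s+\varepsilon}.
\end{equation}
If $\min(r,s)\le0.05$, then one of the last two terms exceeds $0.9$, and we are done. If not, then
\begin{displaymath}
\frac u{r+\varepsilon}+\frac v{s+\varepsilon}\ge\frac ur+\frac vs-400(u+v)\varepsilon\ge\frac ux+\frac vy+0.1289.
\end{displaymath}
The inequality of arithmetic and geometric means gives
\begin{displaymath}
xy+\frac ux+\frac uy\ge3u^{2/3}>0.384,\qquad
(1-\theta^2)y+\frac{v-u}{y}\ge2\sqrt{(1-\theta^2)(v-u)}>0.205.
\end{displaymath}
So the right-hand side of \eqref{xy} exceeds $0.7179$, while $\theta^2=0.717409$.
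\end{proof}

\section{Results for general posets $P$}
\label{general}

In this section we prove Theorems \ref{reduction} and \ref{critical}. Fix $P$ and $0<\rho<1$. For integers $a,b\ge0$ let
\begin{displaymath}
\lambda_{a,b}=\max\Big\{\sum_{j=0}^b\rho^jd_{a+j}(\G):\G\subseteq2^{[a+b]}\mbox{ is $P$-free}\Big\}.
\end{displaymath}
These numbers converge, by the averaging argument familiar from Tur\'an densities \cite{KNS}. Indeed, let $a'\ge a$ and $b'\ge b$. Restricting a family in $2^{[a'+b']}$ to the sets between a random pair $S\subseteq T$ with $\abs S=a'-a$ and $\abs T=a'+b$ shows that
\begin{displaymath}
\lambda_{a',b'}\le\lambda_{a,b}+\frac{\rho^{b+1}}{1-\rho}.
\end{displaymath}
Hence $\lambda_{a,b}$ tends to a limit $\lambda=\lambda_P(\rho)$ as $\min(a,b)\to\infty$.

Suppose now that $t/n\to\gamma\in(0,1)$ with $n+t$ even, and let $\rho=\frac{1-\gamma}{1+\gamma}$. In the notation \eqref{notation}, we have $\sigma\to\rho$, and $N_j/N\to\rho^j$ for each fixed integer $j$. Since $N_j\le\sigma^jN$ for $j\ge0$, it follows that
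\begin{equation}
\label{ball}
\La_{\ge k}(n,P)=(\lambda_{k,m}+o(1))N=(\lambda+o(1))N.
\end{equation}

The next lemma extends the upper bound to all $t$-intersecting families. We look at a random interval of bounded dimension and record the lowest level on which the family can meet it. We then pair the levels $k-i$ and $k+i-1$, as in Katona's proof of his intersection theorem \cite{katona}.

\begin{lemma}
\label{stability}
In this setting, every $t$-intersecting $P$-free family $\F\subseteq2^{[n]}$ satisfies
\begin{displaymath}
\abs\F\le\lambda\big(N-c\abs{\F_{<k}}\big)+o(N),\qquad\mbox{where }c=\frac{(1-\rho)^2}{\rho}.
\end{displaymath}
\end{lemma}

\begin{proof}
Fix an integer $J\ge1$, and then fix $M>J$ such that $\lambda_{a,b}\le\lambda+\frac1J$ whenever $a,b\ge M-J$. Put $s=k-M$. For $-J\le i<J$, let $\U_i$ be the family of $s$-sets which are contained in some member of $\F$ of size at most $k+i$, and let $u_i=d_s(\U_i)$. These families increase with $i$.

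Choose $S\subset T$ uniformly at random with $\abs S=k-M$ and $\abs T=k+M$. Let $\kappa$ be the least $i$ with $S\in\U_i$, or $J$ if there is none. For $-J\le j<\kappa$, no member of $\F$ of size $k+j$ lies between $S$ and $T$. Applying the definition of $\lambda_{M+\kappa,M-\kappa}$ in this interval and averaging, we get
\begin{equation}
\label{window}
\sum_{j=-J}^J\rho^jd_{k+j}(\F)\le\Big(\lambda+\frac1J\Big)\E\rho^\kappa.
\end{equation}
For $1\le i\le J$ we have $\Pr(\kappa\le-i)=u_{-i}$ and $\Pr(\kappa\ge i)=1-u_{i-1}$. Therefore
\begin{equation}
\label{moment}
\E\rho^\kappa=1+(1-\rho)\sum_{i=1}^J\big(\rho^{-i}u_{-i}-\rho^{i-1}(1-u_{i-1})\big).
\end{equation}

A set in $\U_j$ arises from a member of $\F$ by deleting at most $M+j$ elements. Since $t-2M=2s-n$, the family $\U_{-i}$ is $(2s-n+2i)$-intersecting. For the same reason, a set in $\U_{-i}$ and a set in $\U_{i-1}$ share at least $2s-n+1$ elements, so their union is not $[n]$. Thus no complement of a set in $\U_{i-1}$ belongs to $\partial_{n-s}\U_{-i}$. By Theorem \ref{katona},
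\begin{displaymath}
1-u_{i-1}\ge u_{-i}\binom{n-2i}{n-s}\Big/\binom{n-2i}{s}=\big(\rho^{-2i}+o(1)\big)u_{-i}.
\end{displaymath}
Also $u_{-i}\ge d_{k-i}(\F)$, as taking shadows does not decrease density. Substituting into \eqref{moment} gives
\begin{displaymath}
\E\rho^\kappa\le1-c\sum_{i=1}^J\rho^{-i}d_{k-i}(\F)+o(1).
\end{displaymath}

By Lemma \ref{low}(c) and the bound $N_j\le\sigma^jN$, at most $\frac{2\sigma^{J+1}}{1-\sigma}N$ members of $\F$ have size outside $[k-J,k+J]$. So \eqref{window} yields
\begin{displaymath}
\frac{\abs\F}{N}\le\Big(\lambda+\frac1J\Big)\Big(1-c\frac{\abs{\F_{<k}}}{N}\Big)+O(\rho^J)+o(1),
\end{displaymath}
where the implied constant depends only on $\rho$. Since $J$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Clearly $\La_{\ge k}(n,P)\le\La_t(n,P)$. By \eqref{ball} and Lemma \ref{stability}, both ratios tend to $\lambda_P\big(\frac{1-\gamma}{1+\gamma}\big)$.
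\end{proof}

Next we show that an inequality like the one in Lemma \ref{key} always leads to an exact result.

\begin{lemma}
\label{exact}
Fix a poset $P$ with $h=e(P)\ge1$, and constants $0<\theta'<\theta<1$. Let $n$ be sufficiently large, let $n+t$ be even, and assume $m\ge\max(1,h-1)$ and $\sigma\le\theta'$. Suppose that every $P$-free family in $2^{[n]}$ satisfies
\begin{equation}
\label{star}
\sum_{j\ge0}\theta^jd_{k+j}\le\sum_{j=0}^{h-1}\theta^j.
\end{equation}
Then $\h=\h_{n,t,h}$ is the unique largest $t$-intersecting $P$-free family.
\end{lemma}

\begin{proof}
Let $\F$ be $P$-free and put $R=\abs{\h\setminus\F}$. For $j\ge0$ we have $N_{j+1}/\theta^{j+1}\le(\theta'/\theta)N_j/\theta^j$. Together with \eqref{star} this gives
\begin{equation}
\label{upper}
\abs{\F_{\ge k+h}}\le\frac{N_h}{\theta^h}\sum_{j\ge h}\theta^jd_{k+j}\le\frac{N_h}{\theta^h}\sum_{j=0}^{h-1}\theta^j(1-d_{k+j})\le\frac{\theta'}{\theta}R.
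\end{equation}
In particular, $\La_{\ge k}(n,P)=\abs\h$.

Suppose, for a contradiction, that along a sequence with $n\to\infty$ there are $t$-intersecting $P$-free families $\F\ne\h$ with $\abs\F\ge\abs\h$. By \eqref{upper},
\begin{equation}
\label{need}
\abs{\F_{<k}}\ge\Big(1-\frac{\theta'}\theta\Big)R.
\end{equation}
Let $\delta=1-d_k(\F)$, so that $\delta N\le R$. If $R=0$, then Lemma \ref{low}(c) and \eqref{upper} give $\F=\h$. Hence $R>0$. We will contradict \eqref{need} by showing that $\abs{\F_{<k}}=o(R)$. Passing to a subsequence, we may assume that $\sigma\to\rho$.

If $\rho=0$, then Lemma \ref{low}(c) gives $\abs{\F_{<k}}\le\frac{\sigma}{1-\sigma}R=o(R)$.

If $\rho>0$, then $t/n\to\frac{1-\rho}{1+\rho}\in(0,1)$. By \eqref{ball} we have $\abs\h=(\lambda+o(1))N$, and so $\lambda\ge1$. Since $\abs\F\ge\abs\h$, Lemma \ref{stability} implies $\abs{\F_{<k}}=o(N)$. Then \eqref{need} shows that $\delta\to0$. Fix $J$, and apply Lemma \ref{low}(a) for $i\le J$ and Lemma \ref{low}(c) for $i>J$. We obtain
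\begin{displaymath}
\abs{\F_{<k}}\le\delta^{1/\theta'}\sum_{i=1}^JN_{-i}+\frac{\sigma^{J+1}}{1-\sigma}\delta N\le\Big(\frac{\rho^{J+1}}{1-\rho}+o(1)\Big)R.
\end{displaymath}
As $J$ is arbitrary, again $\abs{\F_{<k}}=o(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Let $h=e(P)$. If $P$ is not critical and $m\ge h$, we may add any set of size $k+h$ to $\h_{n,t,h}$. The result is still $t$-intersecting and $P$-free.

Now let $P$ be critical. Take a copy of $P$ in $2^{[a+b]}$ which uses one set of size $a+h$ and otherwise lies on the levels $a,\dots,a+h-1$. Assume that $k\ge a$ and $m\ge b$. Add the same $k-a$ new elements to each set of the copy. Then enlarge its largest set to size $k+j$, where $h\le j\le m$. This gives a copy of $P$ in $2^{[n]}$. A random permutation of $[n]$ never maps this copy into a $P$-free family, so every such family satisfies
\begin{displaymath}
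d_{k+j}\le\abs P\sum_{i=0}^{h-1}(1-d_{k+i})\qquad\mbox{for all }j\ge h.
\end{displaymath}
For $\theta=\frac1{\abs P+1}$ we have $\abs P\sum_{j\ge h}\theta^j=\theta^{h-1}$, and \eqref{star} follows. The lower bound on $t$ gives $\sigma\le\frac1{2\abs P+1}+o(1)$. So Lemma \ref{exact} applies with $\theta'=\frac1{2\abs P}$, and we may take $C=2b$.
\end{proof}

\section{$t$-intersecting diamond-free families}
\label{diamond}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\ge\frac n{12}$. Then $\sigma\le\frac{11}{13}+o(1)<0.8465$. If $m>10^5$, Lemma \ref{key} gives \eqref{star} with $\theta=0.847$, and Lemma \ref{exact} finishes the proof. The diamond is critical, with $a=0$ and $b=2$ in the proof of Theorem \ref{critical}, so that theorem covers $2\le m\le10^5$. If $m=1$, then \eqref{star} is trivial and Lemma \ref{exact} applies again. If $m=0$, the only possible member is $[n]$.

Now let $t\le\frac n{13}$. We use Tompkins's construction \cite{tompkins} on the levels $m-2,m-1,m$. Label the elements of $[n]$ by independent uniform vectors of $\mathbb F_4^{m-1}$, and let the \emph{rank} of a set be the dimension of the span of its labels. Take the $(m-2)$-sets of rank $m-2$, the $(m-1)$-sets of rank at most $m-2$, and the $m$-sets of rank different from $m-2$. In a diamond, the three smaller sets would have the same span, and the top set would have rank $m-2$. So the family is diamond-free.

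The probability that a given set is taken depends only on its size and on $m$. By \cite[Lemma 4]{tompkins}, as $m\to\infty$ the three probabilities tend to
\begin{displaymath}
\frac43\Delta,\qquad1-\Delta,\qquad1-\frac{16}{135}\Delta,\qquad\mbox{where }\Delta=\prod_{i\ge1}(1-4^{-i})>0.688.
\end{displaymath}
The complements of the chosen sets have sizes $k+2,k+1,k$, so they form a $t$-intersecting diamond-free family. With $\rho=\frac{n-t}{n+t}\ge\frac67$, its expected size is
\begin{displaymath}
N_0+N_1+\Delta\Big(\frac43\rho^2-\rho-\frac{16}{135}+o(1)\Big)N.
\end{displaymath}
The quadratic is increasing for $\rho\ge\frac67$, and its value at $\frac67$ is $\frac6{49}-\frac{16}{135}>0.0039$. As $0.0039\Delta>\frac1{400}$, the result follows. (The positive root of the quadratic corresponds to $t/n=0.07870\ldots$)
\end{proof}

For the odd case we need one more known result.

\begin{theorem}[Frankl \cite{frankl2020}]
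\label{diversity}
If $n>72\ell$ and $\A\subseteq\binom{[n]}{\ell}$ is intersecting, then some element belongs to all but at most $\binom{n-3}{\ell-2}$ members of $\A$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{odd}]
For the lower bound, take the $k$-sets not containing $n$, the $(k+1)$-sets containing $n$, and all $(k+2)$-sets. Each member has at least $k$ elements in $[n-1]$, so the family is $t$-intersecting. Each member of size $k$ lies in only one member of size $k+1$, so there is no diamond. The family has the required size.

For the upper bound, the case $t=n-1$ is trivial, so assume $t\le n-3$. We use the notation \eqref{notation} for the ground set $[n-1]$. Thus $m=n-1-k$, $N_j=\binom{n-1}{k+j}$ and $\sigma\le\frac1{150}$. Let $\F$ be $t$-intersecting and diamond-free with $\abs\F\ge2N$.

First we find the special element. By Theorem \ref{katona} with $\ell=s-t$, the family $\F$ has at most $\binom n{m-i}$ members of size $k-i$. Hence the number of members whose size is not $k$ is at most
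\begin{displaymath}
\sum_{i\ge1}\binom n{m-i}+\sum_{j\ge0}\binom n{m-j}\le\frac{(1+\sigma)^2}{1-\sigma}N<1.03N.
\end{displaymath}
So at least $0.97N$ members have size $k$. Their complements form an intersecting family of $(m+1)$-sets. By Theorem \ref{diversity}, we may assume that all but $\binom{n-3}{m-1}\le\sigma N$ of these members avoid the element $n$. Define two families in $2^{[n-1]}$ by
\begin{displaymath}
\F_0=\{F\in\F:n\notin F\},\qquad\F_1=\{F\setminus\{n\}:n\in F\in\F\}.
\end{displaymath}
Set $a_j=d_{k+j}(\F_0)$ and $b_j=d_{k+j}(\F_1)$. We have shown that $\delta=1-a_0\le0.04$.

The family $\F_0$ is $t$-intersecting, $\F_1$ is $(t-1)$-intersecting, and any member of $\F_0$ shares at least $t$ elements with any member of $\F_1$. Apply Lemma \ref{low}, using part (c) for the levels of $\F_0$ below $k$, part (b) for the levels of $\F_1$ below $k-1$, and part (a) for level $k-1$ of $\F_1$. Since $N_{-1}\le N/\sigma$, we get
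\begin{equation}
\label{oddlow}
\abs{(\F_0)_{<k}}+\abs{(\F_1)_{<k}}\le\Big(\frac{2\sigma}{1-\sigma}+\frac{\delta^{1/\sigma-1}}{\sigma}\Big)\delta N\le\frac{\delta N}{10}.
\end{equation}

Let $\varepsilon=(1-a_0)+(1-b_0)\ge\delta$, and let $\eta$ be the proportion of $(k+1)$-subsets of $[n-1]$ which lie in neither $\F_0$ nor $\F_1$. Each of the following configurations, in which $\abs A=k$, gives a diamond in $\F$:
\begin{itemize}
\item $A\subset B$, where $\abs B=k+1$ and $A,B\in\F_0\cap\F_1$;
\item $A\subset B,B'\subset D$, where $A\in\F_0$, $D\in\F_1$, and $B\ne B'$ are $(k+1)$-sets in $\F_0\cup\F_1$;
\item $A\subset B,B'\subset D$, all in $\F_0$, where $B\ne B'$ are $(k+2)$-sets.
\end{itemize}
Choosing sets of these shapes uniformly at random and using the union bound, we obtain, respectively,
\begin{displaymath}
a_1+b_1\le1-\eta+\varepsilon,\qquad b_j\le\varepsilon+2\eta\ \ (j\ge2),\qquad a_j\le\varepsilon+2(1-a_2)\ \ (j\ge3).
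\end{displaymath}
As $N_{j+1}\le N_j/150$ for $j\ge0$, it follows that
\begin{align*}
\sum_{j\ge0}(a_j+b_j)N_j&\le(2-\varepsilon)N+(1-\eta+\varepsilon)N_1+a_2N_2+2(\varepsilon+2\eta)N_2+2\big(\varepsilon+2(1-a_2)\big)N_3\\
&\le2N+N_1+N_2-\frac{\varepsilon N}{2}.
\end{align*}
Adding \eqref{oddlow} gives $\abs\F\le2N+N_1+N_2$, as required.
\end{proof}

\end{document}
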